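\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\DG}{\Delta\mathbf{G}}
\newcommand{\DGb}{\Delta\overline{\mathbf{G}}}
\newcommand{\DW}{\Delta\varphi\wr\mathbf{\Sigma}}
\newcommand{\THG}{\mathrm{TH}\mathbf{G}}
\newcommand{\TG}{\mathrm{T}\mathbf{G}}
\newcommand{\HG}{\mathrm{H}\mathbf{G}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\GGb}{\overline{\mathbb{G}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
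\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SI}{\Sigma^\infty_+}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Assoc}{\mathrm{Assoc}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Disk}{\mathrm{Disk}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sect}{Sect}

\title[Topological $\Delta\mathbf G$-homology of loop spaces]{Topological $\Delta\mathbf G$-homology of loop spaces\\ for arbitrary crossed simplicial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angelini-Knoll, Merling, and P\'eroux identified the topological $\DG$-homology of a loop space with a twisted free loop space when $\DG$ is the cyclic, dihedral, or quaternionic category. We prove that their formula holds exactly for the extensions of self-dual crossed simplicial groups by acyclic groups. More generally, we give a closed formula for every crossed simplicial group that embeds in its twisted symmetric category. This corrects their formula for twisted symmetric homology and determines the hyperoctahedral homology of group rings integrally. For an arbitrary crossed simplicial group we compute the layers of the Goodwillie tower, which converges on simply connected spaces and splits on twisted suspensions. Finally, we show that surface braid groups give rise to section spaces, and that every presheaf of connected spaces on a crossed simplicial group is realized homologically by an extension.
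\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Goodwillie~\cite{Goo85} and Burghelea--Fiedorowicz~\cite{BF86} proved that the cyclic bar construction of a based loop space is the free loop space. Over the sphere spectrum this says that $\mathrm{THH}(\SI\Omega X)\simeq\SI\cL X$ for connected $X$. The crossed simplicial groups of Fiedorowicz--Loday~\cite{FL91} and Krasauskas~\cite{Kra87} allow one to replace the cyclic groups by other families $\{G_n\}$, and one can ask which space then replaces $\cL X$. Dunn~\cite{Dun89} studied the dihedral and quaternion groups. Fiedorowicz~\cite{Fie} and Ault~\cite{Aul10} showed that the symmetric groups lead to $\Omega QX$, where $Q=\Omega^\infty\Sigma^\infty$, and Graves~\cite{Gra22} studied the hyperoctahedral groups.

Angelini-Knoll, Merling, and P\'eroux~\cite{AKMP} gave a common setting for these questions. A crossed simplicial group $\DG$ determines a group $G=G_0$ with a parity $\varphi\colon G\to\{\pm1\}$. To a ring spectrum $R$ with twisted $G$-action they attach a spectrum $\TG^+(R)$. When $\DG$ is self-dual, they also construct a spectrum $\THG(R)$ with an action of $\GG=|\mathbf G_\bullet|$, whose homotopy orbits are $\TG^+(R)$. Their main computation~\cite[Theorem~B]{AKMP} concerns the loop space $\Omega^\varphi X$ of a pointed connected $G$-space, on which odd elements also reverse loops. Together with its cyclic and dihedral versions, it states that
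\begin{equation}\label{eq:norm}
\THG(\SI\Omega^\varphi X)\simeq\SI\Map^G(\GG,X)
\end{equation}
for the cyclic, dihedral, and quaternionic categories. They also state a formula for the twisted symmetric category $\DW$, whose groups are $G\wr\Sigma_{n+1}$~\cite[Theorem~D]{AKMP}.

In later work with Chan and Gerhardt~\cite{ACGMP}, they identified topological symmetric and braid homology with free $\EE_\infty$- and $\EE_2$-algebras, computed the braid homology of loop spaces, and treated Thom spectra. Berest--Ramadoss--Wood~\cite{BRW} computed the hyperoctahedral homology of group algebras in characteristic zero.

The purpose of this paper is to study loop spaces for all crossed simplicial groups. The spectrum $\THG(R)$ and its $\GG$-action can be defined without a duality (Definition~\ref{def:THG}), so the question makes sense in this generality.

Let $N_n$ be the kernel of the canonical homomorphism $G_n\to G\wr\Sigma_{n+1}$, and call $\DG$ \emph{faithful} if every $N_n$ is trivial. The groups $G_n/N_n$ always form a faithful crossed simplicial group $\DGb$. All self-dual crossed simplicial groups are faithful, as are all the examples tabulated in~\cite{AKMP} except the braid category. We show in Proposition~\ref{prop:class} that a faithful crossed simplicial group is \emph{linear}, \emph{circular}, or \emph{symmetric}. It is determined by its type, by $(G,\varphi)$, by a normal subgroup $K\subset G$, and in the circular case by an element $z$ of $\Gamma=G/K$. We put
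\[
X_K=EG_+\wedge_KX,\qquad \cL^zY=\{\gamma\colon\RR\to Y\mid\gamma(t+1)=z\gamma(t)\}.
\]

\begin{thmx}[Theorem~\ref{thm:faithful}]\label{A}
Let $\DG$ be faithful and let $X$ be a pointed connected $G$-space. There is a natural equivalence of spectra with $\GG$-action
\[
\THG(\SI\Omega^\varphi X)\simeq
\begin{cases}
\SI\Omega^\varphi X_K&\text{if $\DG$ is linear,}\\
\SI\cL^zX_K&\text{if $\DG$ is circular,}\\
\SI\Omega^\infty\big((\Sigma^{-\varphi}\Sigma^\infty X)_{hK}\big)&\text{if $\DG$ is symmetric.}
\end{cases}
\]
Here $\GG\simeq(\RR\rtimes\Gamma)/\langle(1,z^{-1})\rangle$ in the circular case, and $\GG\simeq\Gamma$ otherwise.
\end{thmx}

The quaternionic category is circular with $G=C_4$, $K=1$, and $z$ of order two. The twisted symmetric category is symmetric with $K=G$, so its homology is
\begin{equation}\label{eq:corrected}
\mathrm T\varphi(\SI\Omega^\varphi X)\simeq\SI\Omega^\infty\big((\Sigma^{-\varphi}\Sigma^\infty X)_{hG}\big).
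\end{equation}
This corrects~\cite[Theorem~D]{AKMP}, where the answer is given as $(\SI\Omega QX)_{hG}$; see Remark~\ref{rem:correction}. It also gives an integral form of the computation of Berest--Ramadoss--Wood (Corollary~\ref{cor:hyper}).

Our second result gives the exact range of validity of~\eqref{eq:norm}.

\begin{thmx}[Theorem~\ref{thm:norm}]\label{B}
Let $\DG$ be any crossed simplicial group. There is an equivalence~\eqref{eq:norm} of spectra with $\GG$-action, natural in the pointed connected $G$-space $X$, if and only if $\DGb$ is self-dual and every $N_n$ is acyclic. In particular, \eqref{eq:norm} holds for every self-dual crossed simplicial group.
\end{thmx}

The necessity rests on a computation that requires no hypothesis on $\DG$.

\begin{thmx}[Theorem~\ref{thm:tower}]\label{C}
Let $\DG$ be any crossed simplicial group. For $n\ge1$, the $n$th layer of the Goodwillie tower of $X\mapsto\THG(\SI\Omega^\varphi X)$ is
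\[
\GG_+\wedge_{hG_{n-1}}(\Sigma^{-\varphi}\Sigma^\infty X)^{\wedge n}.
\]
The tower converges if $X$ is simply connected, and it splits if $X=\Sigma^\varphi Y$ with $Y$ connected.
\end{thmx}

This extends the splittings of Snaith~\cite{Sna74} for $QY$ and $\Omega^2\Sigma^2Y$ and of Carlsson--Cohen~\cite{CC87} for free loop spaces. For mapping spaces the tower is due to Arone~\cite{Aro99}. One consequence is that the formulas of Theorem~\ref{A} compute $\TG^+$ with coefficients in a ring $\Lambda$ precisely when the groups $N_n$ are $\Lambda$-acyclic (Corollary~\ref{cor:criterion}). For instance, they compute it rationally whenever all the $G_n$ are finite.

When the kernels are not acyclic, other spaces appear. Let $S$ be a connected aspherical surface of finite type. A map $f\colon BG\to S$ and a line bundle $L\subset f^*TS$ determine a crossed simplicial group whose groups are the braid groups of $S$ with labels in $G$ (Construction~\ref{const:surface}). Let $\nu=f^*TS/L$.

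\begin{thmx}[Theorems~\ref{thm:surface} and~\ref{thm:realization}]\label{D}
\leavevmode
\begin{enumerate}
\item For the crossed simplicial group of $(S,f,L)$, the spectrum $\THG(\SI\Omega^\varphi X)$ is the suspension spectrum of the space of compactly supported sections of $f_!\Sigma^\nu X$ over $S$.
\item Let $P$ be any presheaf of connected spaces on a crossed simplicial group $\DG$. There is an extension $\DG'\to\DG$ such that $\mathrm T\mathbf G'^{+}(R)$ is the $P$-weighted colimit of the $\DG$-bar construction of $R$.
\end{enumerate}
\end{thmx}

Part (2) shows that the general problem contains that of computing all such weighted colimits. For arbitrary $\DG$ we determine the layers of the tower but not its attaching maps. Outside the families above, we give no formula for spaces that are not simply connected. As in~\cite{AKMP}, all equivariance is in the Borel sense.

\subsection{Outline}
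Section~\ref{sec:csg} classifies faithful crossed simplicial groups and describes extensions. Section~\ref{sec:twisted} collects facts about twisted actions. In Section~\ref{sec:THG} we define $\THG$ in general and compute it on free algebras. Theorem~\ref{A} is proved in Section~\ref{sec:faithful}, Theorems~\ref{B} and~\ref{C} in Section~\ref{sec:general}, and Theorem~\ref{D} in Section~\ref{sec:surface}.

\subsection{Conventions}
We work in the $\infty$-categories $\cS$ of spaces and $\Sp$ of spectra. Limits, colimits, Kan extensions, and functor tensor products are derived. A lower shriek denotes a left adjoint to restriction. We write $\Sigma^\varphi$ and $\Omega^\varphi$ for suspension and loops with respect to the real line on which $G$ acts through $\varphi$. The discrete group $G$ need not be finite.

\section{Crossed simplicial groups}\label{sec:csg}

This section describes a crossed simplicial group in two steps, through its faithful quotient and its kernel.

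\subsection{Labelled permutations}
A \emph{crossed simplicial group} is a category $\DG$, containing $\Delta$ as a wide subcategory, in which every morphism is uniquely a composite $\psi g$ of an automorphism $g$ and a morphism $\psi$ of $\Delta$. We let $G_n$ be the automorphism group of $[n]$ under composition; inversion translates this into the opposite convention used in~\cite{FL91,AKMP}. A map of crossed simplicial groups is a functor that is the identity on $\Delta$. The sets $G_n$ form a simplicial set, whose realization $\GG$ is a topological group.

\begin{thm}[{\cite[\S5]{FL91}, \cite[Proposition~4.12]{AKMP}}]\label{thm:FL}
The classifying space of the category $\DG$ is $B\GG$. For $F\colon\DG^\op\to\cS$, the realization $|F|=\colim_{\Delta^\op}F$ has a $\GG$-action with homotopy orbits $\colim_{\DG^\op}F$. Thus there is a natural fiber sequence
\[
|F|\longrightarrow\colim_{\DG^\op}F\longrightarrow B\GG.
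\]
\end{thm}

Let $(G,\varphi)$ be a group with parity. A morphism $f\colon[m]\to[n]$ of $\DW$ is a function, together with a linear order on each fiber and a label $f_i\in G$ for each $i\in[m]$. In a composite $hf$ the label of $i$ is $h_{f(i)}f_i$. The fibers of $hf$ are ordered by concatenation, with $f^{-1}(j)$ reversed when $h_j$ is odd. We regard an element of $W_n=\mathrm{Aut}([n])=G\wr\Sigma_{n+1}$ as $n+1$ labelled strands, numbered by their sources.

For every $\DG$, the group $G=G_0$ has a canonical parity $\varphi$, and there is a natural map
\[
\lambda\colon\DG\longrightarrow\DW
\]
which is the identity on $G$~\cite[Proposition~2.22 and Remark~2.23]{AKMP}.

\begin{defin}
We write $\DGb$ for the image of $\lambda$ and $N_n$ for the kernel of $G_n\to W_n$. We call $\DG$ \emph{faithful} if every $N_n$ is trivial.
\end{defin}

Given $w\in W_n$ and a coface or codegeneracy $\psi$, write $w\psi=\psi'w'$. Then $w'$ is obtained from $w$ by deleting or doubling a strand. The two copies of a doubled strand keep its label, and they cross exactly when that label is odd. A faithful crossed simplicial group is therefore a sequence of subgroups $G_n\subset W_n$, with $G_0=G$, that is closed under deleting and doubling strands.

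Repeatedly doubling $g\in G$ gives an element $g^{(n)}\in G_n$. All of its labels are $g$, and its permutation is the identity for even $g$ and the reversal for odd $g$.

\subsection{Faithful crossed simplicial groups}
Call $z\in G$ \emph{admissible} if $z$ is even and $gzg^{-1}=z^{\varphi(g)}$ for all $g$. Given such a $z$, let $c_n\in W_n$ send $0$ to $n$ with label $z$, and send $i>0$ to $i-1$ with label $1$. Then
\begin{equation}\label{eq:relations}
c_n^{n+1}=z^{(n)},\qquad g^{(n)}c_n=c_n^{\varphi(g)}g^{(n)}.
\end{equation}
The next result is a version, for arbitrary $G$, of the classification of crossed simplicial subgroups of the hyperoctahedral category~\cite{Kra87,FL91}. We denote the elements of $W_1$ with labels $a,b$ by $(a,b)$ when the strands do not cross and by $[a,b]$ when they do.

\begin{prop}\label{prop:class}
Let $\DG$ be faithful and put $K=\{k\in G\mid(k,1)\in G_1\}$. Then $K$ is normal in $G$ and $K^{n+1}\subset G_n$. With $\Gamma=G/K$, exactly one of the following holds.
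\begin{enumerate}
\item \emph{Linear type:} $K$ is even, and $G_n/K^{n+1}=\{g^{(n)}\mid g\in\Gamma\}$.
\item \emph{Circular type:} $K$ is even, and for a unique admissible $z\in\Gamma$ we have
\[
G_n/K^{n+1}=\{g^{(n)}c_n^{-k}\mid g\in\Gamma,\ 0\le k\le n\}.
\]
\item \emph{Symmetric type:} $G_n$ consists of all elements of $W_n$ whose labels lie in a single coset of $K$.
\end{enumerate}
Conversely, all such data define faithful crossed simplicial groups.
\end{prop}

\begin{proof}
We have $(k,1)\in G_1$ if and only if $(1,k)\in G_1$. Indeed, for even $k$ the product of these elements is $k^{(1)}$, and for odd $k$ they are conjugate under $k^{(1)}$. Conjugating by the elements $g^{(1)}$ now shows that $K$ is normal.

For $k\in K$, doubling produces elements $r_i\in G_n$ that act as $k^{(i)}$ on the strands $0,\dots,i$ and trivially on the others. For $i>0$, the element with trivial permutation whose only nontrivial label is $k$, on strand $i$, equals $r_{i-1}^{-1}r_i$ if $k$ is even and $r_ir_0r_i^{-1}$ if $k$ is odd. Hence $K^{n+1}\subset G_n$.

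Suppose that every $G_n$ contains the group $\Sigma_{n+1}$ of permutations with trivial labels. Then it contains all elements described in (3). If $a,b$ are two labels of an element of $G_n$, then deleting the other strands and permuting gives $(a,b)\in G_1$, so $ab^{-1}\in K$. Thus (3) holds. This applies if $K$ contains an odd element $k$: removing the labels from the $r_i$ gives the reversals of initial segments, and these generate $\Sigma_{n+1}$.

We may therefore assume that $K$ is even and, after dividing by $K^{n+1}$, that $K=1$. Call an element \emph{normalized} if strand $0$ has label $1$. Every element of $G_n$ is uniquely $g^{(n)}a$ with $a$ normalized. As $K=1$, the group $G_1$ has at most one nontrivial normalized element, necessarily of the form $[1,b]$. If there is none, then restricting a normalized element to the strands $0,i$ shows that all of its labels are $1$. Restricting to arbitrary pairs of strands then shows that it is the identity. This is case (1).

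Suppose that $[1,b]\in G_1$. If $b$ were odd, then $(b^{-1})^{(1)}[1,b]=(b^{-1},1)$ would contradict $K=1$. So $b$ is even. Conjugating $[1,b]$ by $g^{(1)}$ gives $[1,gbg^{-1}]$ for even $g$ and $[1,gb^{-1}g^{-1}]^{-1}$ for odd $g$. Hence $z=b^{-1}$ is admissible. We have $[1,b]=c_1^{-1}$, and doubling shows that $c_n\in G_n$.

If a normalized element $a$ sends $0$ to $k$, then $c_n^ka$ is normalized and fixes $0$. Restriction to the strands $0,i$ shows that all labels of $c_n^ka$ are $1$. If this element is always the identity, we are in case (2). Otherwise it has two crossing strands $0<i<j$. Restricting to $i,j$ gives $[1,1]\in G_1$, so $z=1$. Restricting to $0,i,j$ and then doubling strand $0$ shows that every $G_m$ with $m\ge2$ contains the transposition of $m-1$ and $m$. Together with $c_m$ this generates $\Sigma_{m+1}$, and we are in case (3).

The cases are exclusive, because the elements of $G_2$ with even labels induce $1$, $3$, and $6$ permutations respectively. Conversely, the listed sets are subgroups, by~\eqref{eq:relations} in case (2), and deleting or doubling a strand preserves each of the three descriptions.
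\end{proof}

The circular crossed simplicial groups with $K=1$ have a periodic model, adapted from the usual model of the cyclic category~\cite{Elm93}. They include the planar crossed simplicial groups of~\cite{DK15}; see also~\cite{Ste16}.

\begin{const}\label{const:periodic}
Let $z\in G$ be admissible. Regard $[n]$ as the ordered set $\ZZ$ with the translation $T(i)=i+n+1$. Consider pairs $(f,g)$ with $f\colon\ZZ\to\ZZ$ and $g\in G$, where $fT=T^{\varphi(g)}f$ and $f$ is weakly increasing for even $g$ and weakly decreasing for odd $g$. Such pairs compose coordinatewise, and
\[
(f,g)(T,z)=(T,z)^{\varphi(g)}(f,g).
\]
We may therefore identify $(f,g)$ with $(f,g)(T,z)$ to obtain a category. It contains $\Delta$, as the pairs $(f,1)$ with $f\{0,\dots,m\}\subset\{0,\dots,n\}$. Each $f$ is uniquely a translation or reflection followed by such a map, so this category is a crossed simplicial group. Its group with parity is $(G,\varphi)$, and $\lambda$ sends translation by $-1$ to $c_n$.
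\end{const}

\begin{lem}\label{lem:selfdual}
A crossed simplicial group is self-dual if and only if it is faithful and circular with $K=1$. In that case it is given by Construction~\ref{const:periodic}.
\end{lem}

\begin{proof}
The object $[m]$ is a retract of $[n]$ exactly when $m\le n$, so a duality fixes each object. The group $G_n$ acts simply transitively on $\DG([n],[0])$. By duality it acts simply transitively on $\DG([0],[n])=[n]\times G$, and this action factors through $W_n$. Freeness implies that $\DG$ is faithful, that $K=1$, and that the type is not symmetric. Transitivity excludes the linear type.

For the converse, consider Construction~\ref{const:periodic}. The gaps between consecutive integers form an ordered set with a translation of the same period, and taking preimages defines a map $f^\vee$ on gaps. The assignment $(f,g)\mapsto(f^\vee,g^{-1})$ inverts $(T,z)$, so it defines a contravariant functor. Its square is isomorphic to the identity, since the gaps between gaps are the original elements. The construction is thus self-dual, and by the first paragraph it is the circular crossed simplicial group with data $(G,z)$ and $K=1$.
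\end{proof}

\subsection{Extensions}
An \emph{extension} is a map $q\colon\DG'\to\DG$ that is surjective on automorphism groups. The kernels of the maps $G_n'\to G_n$ form a simplicial group $A_\bullet$.

\begin{lem}\label{lem:extension}
\leavevmode
\begin{enumerate}
\item An extension $q$ is a right fibration, classified by a presheaf $BA$ on $\DG$ with underlying simplicial space $BA_\bullet$. Consequently
\[
\colim_{\DG'}q^*F\simeq BA\otimes_{\DG}F
\]
for every diagram $F$ on $\DG$, and the fiber of $B\GG'\to B\GG$ is $|BA_\bullet|$.
\item Every right fibration $\cD\to\DG$ with connected aspherical fibers is equivalent to an extension.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Morphisms lift, so it suffices to show that each $\psi$ in $\Delta$ is $q$-cartesian. Suppose that $\psi\circ\chi g=q(\xi g')$, with $\chi,\xi$ in $\Delta$ and $g,g'$ automorphisms. Then $\psi\chi=\xi$ and $g=q(g')$. Hence $\chi g'$ is the unique lift of $\chi g$ whose composite with $\psi$ is $\xi g'$. The fiber over $[n]$ is $BA_n$. The displayed formula is the description of a weighted colimit as a colimit over the associated right fibration. The last assertion is Theorem~\ref{thm:FL} for the presheaf $BA$, whose colimit is $B\GG'$.

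(2) Since the fibers are $1$-types, $\cD$ is an ordinary category. Choose an object $d_0$ over $[0]$. As $[0]$ is terminal in $\Delta$, this choice determines a lift $[n]\mapsto d_n$ of $\Delta\to\DG$. The full subcategory on the $d_n$ is equivalent to $\cD$, because the fibers are connected. The lift of each $\psi$ is cartesian, so a morphism over $\psi g$ is uniquely the composite of this lift with a morphism over $g$. The latter is invertible, since right fibrations are conservative. Finally, every $g$ lifts to an automorphism of $d_n$, again because the fibers are connected.
\end{proof}

\section{Twisted \texorpdfstring{$G$}{G}-actions}\label{sec:twisted}

We now record the facts about free algebras and loop spaces that the computations use. Let $\cC$ be a presentably symmetric monoidal $\infty$-category.

\subsection{Free algebras}
An \emph{algebra with twisted $G$-action} is an algebra over $\Assoc^\varphi=\Assoc\rtimes G$. Even elements act by automorphisms and odd elements by anti-automorphisms. We write $\Alg^\varphi(\cC)$ for the $\infty$-category of these algebras. The symmetric monoidal envelope $\Env(\Assoc^\varphi)$ is obtained from $\DW$ by adjoining an initial object~\cite[Theorem~3.17]{AKMP}.

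The forgetful functor $\Alg^\varphi(\cC)\to\cC^{BG}$ is monadic and preserves sifted colimits. Its left adjoint is the tensor algebra $JY=\coprod_{k\ge0}Y^{\otimes k}$. Every algebra is a geometric realization of free ones. Hence a natural transformation between functors that preserve sifted colimits is an equivalence as soon as it is one on each $JY$. This method of studying symmetric homology goes back to~\cite{Fie}.

For a map of $\infty$-operads $\alpha\colon\Assoc^\varphi\to\cO$, the restriction $\alpha^*$ has a left adjoint $\alpha_!$. Viewed as a functor on $\Env(\cO)$, the algebra $\alpha_!R$ is the left Kan extension of $R$ along $\Env(\alpha)$. For a single color this is the formula for free algebras in~\cite[\S3.1.3]{HA}. For a list of colors it follows because the relevant comma category is a product and $\otimes$ preserves colimits in each variable.

\subsection{Loop spaces}
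A vector bundle $V$ of rank $d\ge1$ over a space $B$ determines an $\infty$-operad $\EE_V$, whose algebras are local systems of algebras over the little disks operads of the fibers~\cite[\S5.4.2]{HA}. The recognition principle says that $\Omega^V$ is an equivalence from local systems of pointed $(d-1)$-connected spaces on $B$ to grouplike $\EE_V$-spaces; see~\cite{May72}, \cite{SW03}, and~\cite[\S5.2.6]{HA}. For the line bundle $\varphi$ over $BG$ we have $\EE_V\simeq\Assoc^\varphi$, and $\Omega^V$ is the functor $\Omega^\varphi$ used in~\cite{AKMP}. Similarly, $\Omega^\infty$ identifies connective spectra with $\Gamma$-action and grouplike algebras over $\Com\rtimes\Gamma$.

\begin{lem}\label{lem:grouplike}
Let $\cO$ be $\EE_V$ or $\Com\rtimes\Gamma$, and let $\alpha\colon\Assoc^\varphi\to\cO$ be a map of $\infty$-operads. If $M\in\Alg^\varphi(\cS)$ is grouplike, then so is $\alpha_!M$. Thus $\alpha_!M$ is determined by the functor $\Map(M,\alpha^*(-))$ on grouplike $\cO$-algebras.
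\end{lem}

\begin{proof}
The unit $M\to\alpha^*\alpha_!M$ lands in the subalgebra of invertible components. By adjunction, the identity of $\alpha_!M$ factors through that subalgebra.
\end{proof}

\section{Topological \texorpdfstring{$\DG$}{Delta G}-homology without duality}\label{sec:THG}

Here we remove the self-duality hypothesis from the definition of $\THG$ and evaluate the resulting theory on free algebras. Let $\DG$ be any crossed simplicial group. An algebra $R\in\Alg^\varphi(\cC)$ is a symmetric monoidal functor on $\Env(\Assoc^\varphi)$. Its restriction along $\lambda$ is the covariant bar construction of~\cite{AKMP},
\[
B^\bullet R\colon\DG\longrightarrow\cC,\qquad[n]\longmapsto R^{\otimes n+1}.
\]
Its colimit is denoted $\HG^+(R)$, or $\TG^+(R)$ when $\cC=\Sp$.

\begin{defin}\label{def:THG}
Let $p\colon\DG\to B\GG$ be the map to the classifying space. We define
\[
\HG(R)=p_!B^\bullet R\in\cC^{B\GG},
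\]
and we write $\THG(R)$ for this object when $\cC=\Sp$.
\end{defin}

Left Kan extensions compose, so $\HG(R)_{h\GG}\simeq\HG^+(R)$. For $\cC=\cS$, the $\GG$-space $\HG(M)$ is the fiber of $\HG^+(M)\to\HG^+(*)=B\GG$. The functor $\HG$ preserves sifted colimits, because each tensor power does. Since $\SI$ is symmetric monoidal and preserves colimits,
\begin{equation}\label{eq:suspension}
\THG(\SI M)\simeq\SI\HG(M).
\end{equation}

\begin{rem}
Given a duality $\mathcal I\colon\DG^\op\simeq\DG$, the definition in~\cite{AKMP} is $|\mathcal I^*B^\bullet R|$. By Theorem~\ref{thm:FL}, the realization of a presheaf of spaces, with its $\GG$-action, is its left Kan extension along $\DG^\op\to B\GG$. Tensoring with $\cC$, as in~\cite[Proposition~4.12]{AKMP}, gives the same statement in $\cC$. The two definitions therefore agree under the equivalence of classifying spaces induced by $\mathcal I$.
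\end{rem}

\begin{prop}\label{prop:free}
For $Y\in\cC^{BG}$ there are natural equivalences
\[
\HG(JY)\simeq\mathbf 1\amalg\coprod_{m\ge0}\GG\otimes_{hG_m}Y^{\otimes m+1},\qquad
\HG^+(JY)\simeq(B\GG\otimes\mathbf 1)\amalg\coprod_{m\ge0}(Y^{\otimes m+1})_{hG_m}.
\]
Here $\GG\otimes_{hG_m}-$ denotes left Kan extension along $BG_m\to\DG\to B\GG$.
\end{prop}

\begin{proof}
Let $i_m\colon BG_m\to\DG$ be the inclusion. The unit and the map $Y\to JY$ induce a map of diagrams
\[
\underline{\mathbf 1}\amalg\coprod_{m\ge0}(i_m)_!Y^{\otimes m+1}\longrightarrow B^\bullet(JY).
\]
By unique factorization, the value of the source at $[n]$ is $\mathbf 1\amalg\coprod_m\Delta([m],[n])\otimes Y^{\otimes m+1}$. The summand indexed by $\psi$ maps identically onto the summand $Y^{\otimes k_0}\otimes\dots\otimes Y^{\otimes k_n}$ of $(JY)^{\otimes n+1}$ with $k_j=|\psi^{-1}(j)|$. The map is therefore an equivalence. Now apply $p_!$, noting that $p_!\underline{\mathbf 1}\simeq\underline{\mathbf 1}$ because $p$ is a localization.
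\end{proof}

\section{Topological \texorpdfstring{$\DG$}{Delta G}-homology of loop spaces: the faithful case}\label{sec:faithful}

The goal of this section is the following theorem, which implies Theorem~\ref{A} by~\eqref{eq:suspension}. For an admissible $z\in\Gamma$, put
\[
\GG_z=(\RR\rtimes\Gamma)/\langle(1,z^{-1})\rangle,
\]
where $\Gamma$ acts on $\RR$ through $\varphi$. This group contains $\Gamma$, and the coset space is a circle. We have $\pi_0\GG_z=\Gamma/\langle z\rangle$ and $\pi_1\GG_z=\{k\in\ZZ\mid z^k=1\}$. For a $\Gamma$-space $Y$, restriction to $\RR$ identifies $\Map^\Gamma(\GG_z,Y)$ with $\cL^zY$. The resulting action of $\GG_z$ is given by translation of loops and by $(g\gamma)(t)=g\gamma(\varphi(g)t)$.

\begin{thm}\label{thm:faithful}
Let $\DG$ be faithful and let $X$ be a pointed connected $G$-space.
\begin{enumerate}
\item If $\DG$ is linear, then $\GG\simeq\Gamma$ and $\HG(\Omega^\varphi X)\simeq\Omega^\varphi X_K$.
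\item If $\DG$ is circular, then $\GG\simeq\GG_z$ and $\HG(\Omega^\varphi X)\simeq\cL^zX_K$.
\item If $\DG$ is symmetric, then $\GG\simeq\Gamma$ and $\HG(\Omega^\varphi X)\simeq\Omega^\infty\big((\Sigma^{-\varphi}\Sigma^\infty X)_{hK}\big)$.
\end{enumerate}
The equivalences of groups are compatible with the maps from $G$. The equivalences of spaces are $\GG$-equivariant and natural in $X$.
\end{thm}

In each case we construct a natural equivalence from $\HG^+(\Omega^\varphi X)$ to the homotopy orbits of the stated space. Its value at $X=*$ identifies $B\GG$, and naturality with respect to $X\to*$ gives the equivariant statement.

\subsection{The symmetric case}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}(3)]
Let $\alpha\colon\Assoc^\varphi\to\Com\rtimes\Gamma$ forget the orderings and reduce labels modulo $K$. All labels of a morphism of $\DG$ have the same image in $\Gamma$, and this defines a functor $\pi\colon\DG\to B\Gamma$. Regard $\Gamma$ as the automorphism group of $[0]$ in $\Env(\Com\rtimes\Gamma)$. The morphisms $[n]\to[0]$ with trivial labels then form a natural transformation $\alpha\lambda\to\pi$. For $M\in\Alg^\varphi(\cS)$ we obtain maps $B^\bullet M\to B^\bullet\alpha^*\alpha_!M\to\pi^*\alpha_!M$, and hence a map
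\begin{equation}\label{eq:symmetric}
\HG^+(M)\longrightarrow(\alpha_!M)_{h\Gamma}.
\end{equation}

Both sides preserve sifted colimits, so to prove that~\eqref{eq:symmetric} is an equivalence we may take $M=JY$. Then $\alpha_!M$ is the free commutative algebra on the $\Gamma$-space $Y_{hK}$. By Proposition~\ref{prop:free}, the map is the disjoint union of $B\GG\to B\Gamma$ and the canonical maps
\[
(Y^{m+1})_{hG_m}\longrightarrow\big((Y_{hK})^{m+1}\big)_{h(\Sigma_{m+1}\times\Gamma)}.
\]
The latter are equivalences because $G_m/K^{m+1}=\Sigma_{m+1}\times\Gamma$. The fiber of $B\GG\to B\Gamma$ is the classifying space of the kernel of $\pi$, which is the twisted symmetric category of $K$. This is contractible: the endofunctor that adjoins one element receives natural transformations from the identity and from a constant functor.

It remains to compute $\alpha_!\Omega^\varphi X$. Let $E$ be a connective spectrum with $\Gamma$-action. The monoidal structure $\oplus$ on $\Sp$ is both cartesian and cocartesian, and $\Assoc^\varphi$ is unital. So the forgetful functor $\Alg^\varphi(\Sp,\oplus)\to\Sp^{BG}$ is an equivalence~\cite[Proposition~2.4.3.9]{HA}. The equivalence $E\simeq\Omega^\varphi\Sigma^\varphi E$ therefore identifies the algebra structure given by addition with the one given by concatenation of loops. Applying $\Omega^\infty$ gives $\alpha^*\Omega^\infty E\simeq\Omega^\varphi\Omega^\infty\Sigma^\varphi E$, naturally in $E$. Hence
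\[
\Map(\Omega^\varphi X,\alpha^*\Omega^\infty E)\simeq\Map_*^G(X,\Omega^\infty\Sigma^\varphi E)\simeq\Map^\Gamma\big((\Sigma^{-\varphi}\Sigma^\infty X)_{hK},E\big).
\]
The spectrum $(\Sigma^{-\varphi}\Sigma^\infty X)_{hK}$ is connective because $X$ is connected. Lemma~\ref{lem:grouplike} completes the proof.
\end{proof}

\begin{rem}\label{rem:correction}
For $K=G$ we obtain~\eqref{eq:corrected}. The formula $(\SI\Omega QX)_{hG}$ of~\cite[Theorem~D]{AKMP} fails already for $X=*$ unless $G$ is acyclic: it gives $\SI BG$, whereas $\mathrm T\varphi(\bS)\simeq\bS$ because $\DW$ is contractible. The proof given there identifies $\mathrm{Sym}(Y_{hG})$ with $\mathrm{Sym}(Y)_{hG}$, which is valid when the second orbits are formed in commutative algebras but not when they are formed in spaces. A Borel construction does occur for $K=1$, where $G_n\cong G\times\Sigma_{n+1}$ and $\HG^+(\Omega^\varphi X)\simeq(\Omega^\varphi QX)_{hG}$.
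\end{rem}

\begin{cor}\label{cor:hyper}
Let $\Pi$ be a group with the anti-involution $u\mapsto u^{-1}$, and let $k$ be a commutative ring. The hyperoctahedral homology of $k[\Pi]$ is
\[
\mathrm{HO}_*(k[\Pi])\cong H_*\big(\Omega^\infty(\RR P^\infty_{-1}\wedge B\Pi);k\big).
\]
If $2$ is invertible in $k$, this is $k[H_1(\Pi;\ZZ/2)]$, concentrated in degree zero.
\end{cor}

\begin{proof}
Take $K=G=C_2$ with the nontrivial parity, and let $X=B\Pi$ with the trivial action. Then $(\Sigma^{-\varphi}\Sigma^\infty X)_{hC_2}=\RR P^\infty_{-1}\wedge B\Pi$. This spectrum vanishes after inverting $2$, and its $\pi_0$ is $H_1(\Pi;\ZZ/2)$.
\end{proof}

For a field of characteristic zero, the last assertion is due to Berest--Ramadoss--Wood~\cite{BRW}.

\subsection{The linear case}
Suppose that $\DG$ is linear or circular. The groups $G_n/K^{n+1}$ form a crossed simplicial group $\Delta\mathbf\Gamma$ of the same type, with trivial $K$. The next lemma reduces the remaining cases of Theorem~\ref{thm:faithful} to $K=1$.

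\begin{lem}\label{lem:reduction}
There is a natural equivalence $\HG^+(\Omega^\varphi X)\simeq\mathrm H\mathbf\Gamma^+(\Omega^\varphi X_K)$.
\end{lem}

\begin{proof}
Let $\alpha\colon\Assoc\rtimes G\to\Assoc\rtimes\Gamma$ be the projection. The unit gives a map $\HG^+(M)\to\mathrm H\mathbf\Gamma^+(\alpha_!M)$ of functors that preserve sifted colimits. We have $\alpha_!JY\simeq J(Y_{hK})$. On the summand $(Y^{m+1})_{hG_m}$ of Proposition~\ref{prop:free}, the map is an equivalence because orbits may be taken first by $K^{m+1}$. On the remaining summand its fiber is $|BK^{\bullet+1}|$, by Lemma~\ref{lem:extension}. This is the realization of the \v Cech nerve of $BK\to*$, so it is contractible. Finally, $X\mapsto X_K$ is left adjoint to restriction of pointed spaces along $G\to\Gamma$. So $\alpha_!\Omega^\varphi X\simeq\Omega^\varphi X_K$ by Lemma~\ref{lem:grouplike}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}(1)]
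Assume $K=1$. Then $G$ acts simply transitively on each set $\DG([n],[0])$, so the inclusion $BG\to\DG$ is cofinal. Hence $\HG^+(M)\simeq M_{hG}$.
\end{proof}

\subsection{The circular case}
Let $\DG$ be circular with $K=1$, and write $\Theta(X)=(\cL^zX)_{h\GG_z}$. We construct the comparison map by showing that the space of such maps is contractible.

Let $G$ act on a discrete group $\Pi$ by automorphisms $u\mapsto g(u)$. The twisted action on $\Pi=\Omega^\varphi B\Pi$ is $g\cdot u=g(u)^{\varphi(g)}$. The space $\cL^zB\Pi$ is the homotopy equalizer of $z$ and the identity of $B\Pi$. It is therefore the classifying space of the groupoid $\mathcal T(\Pi)$ whose objects are the elements $w\in\Pi$ and whose morphisms are
\[
u\colon w\longrightarrow u^{-1}w\,z(u)\qquad(u\in\Pi).
\]
Here $w$ is the class of $\gamma|_{[0,1]}$, and $u$ is the path traced by $\gamma(0)$ during a homotopy.

Let $F_n$ be the free group on the symbols $g(x_i)$, for $g\in G$ and $0\le i\le n$. The pointed $G$-space $BF_n=\bigvee_{i}G_+\wedge S^1$ corepresents $X\mapsto B^n(\Omega^\varphi X)$. By the Yoneda lemma, $[n]\mapsto BF_n$ is a functor on $\DG^\op$. Let $\Theta_n\subset\Theta(BF_n)$ be the component of the word $x_0x_1\cdots x_n$.

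\begin{lem}\label{lem:contractible}
The spaces $\Theta_n$ are contractible, and they form a subfunctor of $[n]\mapsto\Theta(BF_n)$.
\end{lem}

\begin{proof}
There is a $G$-equivariant automorphism of $F_n$ that takes $x_0\cdots x_n$ to $x=x_0$. For the first claim it thus suffices to show that the orbit map $\GG_z\to\cL^zBF_n$ of a loop $\gamma$ representing $x$ is an equivalence onto a union of components. Both spaces have aspherical components, so we need only consider $\pi_1$ and $\pi_0$.

Put $y=xz$ in the group
\[
F_n\rtimes G=\langle x_0,\dots,x_n\rangle*G=\langle y\rangle*\langle x_1,\dots,x_n\rangle*G.
\]
The centralizer of $y$ in this free product is $\langle y\rangle$. A morphism $w\to w'$ of $\mathcal T(F_n)$ is an element $u\in F_n$ with $u^{-1}(wz)u=w'z$. Hence the automorphism group of $x$ is $\langle y\rangle\cap F_n=\{y^k\mid z^k=1\}$. If $z^k=1$ with $k>0$, then translating $\gamma$ through time $k$ traces out $x\,z(x)\cdots z^{k-1}(x)=y^k$. The orbit map is therefore an isomorphism on $\pi_1$.

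The loop $g\gamma$ lies in the component of $g\cdot x$. Suppose that this is the component of $x$. The total exponent of a word is constant on components, so $g$ is even. Then $gyg^{-1}=g(x)z=u^{-1}yu$ for some $u\in F_n$. Hence $ug\in\langle y\rangle$, and so $g\in\langle z\rangle$. The orbit map is therefore injective on $\pi_0$.

For the second claim, apply a morphism of $\DG$ to the tuple $(x_0,\dots,x_m)$ and multiply the resulting entries. Write $w=x_0\cdots x_m$. A morphism of $\Delta$ gives $w$, the element $c_m$ gives $x_0^{-1}w\,z(x_0)$, and $g^{(m)}$ gives $g\cdot w$. All three lie in $\Theta_m$, and these morphisms generate $\DG$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faithful}(2)]
By Lemma~\ref{lem:reduction} we may assume $K=1$.

\emph{The comparison map.}
Given a functor $j\colon\mathcal J\to\DG$, call a natural transformation
\[
\colim_{\mathcal J}j^*B^\bullet(\Omega^\varphi X)\longrightarrow\Theta(X)
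\]
\emph{standard} if it carries the tautological points $(x_0,\dots,x_n)$ into the components $\Theta_n$. By the Yoneda lemma, the space of standard transformations is the limit over $\mathcal J^\op$ of the spaces $\Theta_n$. It is contractible by Lemma~\ref{lem:contractible}. The same holds if $X$ is restricted to aspherical spaces, since these include the $BF_n$.

Taking $\mathcal J=\DG$ gives a natural map $\Phi_X\colon\HG^+(\Omega^\varphi X)\to\Theta(X)$. Placing a based loop on $[-\frac12,\frac12]$ defines a $G$-map $\Omega^\varphi X\to\cL^zX$, and hence a standard transformation for $\mathcal J=BG$. By uniqueness this is the restriction of $\Phi$. In particular, $\Phi_*\colon B\GG\to B\GG_z$ is compatible with the maps from $BG$.

\emph{The fibers.}
In Construction~\ref{const:periodic}, consider the morphisms $(f,1)$ with $f(0)=0$. They correspond to monotone maps $\{0,\dots,m+1\}\to\{0,\dots,n+1\}$ that preserve both endpoints. They therefore form a copy $j\colon\Delta^\op\to\DG$ of $\Delta^\op$. Each morphism of $\DG$ is uniquely one of these followed by an automorphism, so $j$ makes $\DG^\op$ a crossed simplicial group. By Theorem~\ref{thm:FL}, every $F\colon\DG\to\cS$ has a natural fiber sequence
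\begin{equation}\label{eq:fiber}
|j^*F|\longrightarrow\colim_{\DG}F\longrightarrow B\GG.
\end{equation}

For a discrete group $\Pi$, the simplicial set $j^*B^\bullet\Pi$ is the cyclic bar construction with its last face replaced by
\[
(u_0,\dots,u_n)\longmapsto(z^{-1}(u_n)u_0,u_1,\dots,u_{n-1}).
\]
Send $(u_0,\dots,u_n)$ to the chain of morphisms $z^{-1}(u_1),\dots,z^{-1}(u_n)$ that ends at $u_0\cdots u_n$. This is a natural isomorphism onto the nerve of $\mathcal T(\Pi)$. It gives a natural equivalence $\beta\colon|j^*B^\bullet(\Omega^\varphi X)|\to\cL^zX$ for aspherical $X$. Both composites in the square
\[
\begin{tikzcd}
{|j^*B^\bullet(\Omega^\varphi X)|}\ar[r,"\beta"]\ar[d]&\cL^zX\ar[d]\\
\HG^+(\Omega^\varphi X)\ar[r,"\Phi_X"]&\Theta(X)
\end{tikzcd}
\]
are standard, so the square commutes naturally in $X$. Thus $\Phi_X$, viewed as a map over $\Phi_*$, induces the equivalence $\beta$ on fibers.

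\emph{The base.}
Let $h=\DG([0],-)$, and let $h\to B^\bullet F_0$ classify the generator $x=x_0$. The colimit of $h$ is contractible and maps into $\Theta_0$. Let $O\subset\cL^zBF_0$ be the preimage of $\Theta_0$. Comparing~\eqref{eq:fiber} with the fiber sequence $O\to\Theta_0\to B\GG_z$ identifies $\Omega\Phi_*$ with the map $|j^*h|\to O$ induced by $\beta$.

The simplices of $j^*h$ are the tuples $(1,\dots,g\cdot x,\dots,1)$. The nondegenerate ones form a graph, with a vertex $g\cdot x$ and an edge from $g\cdot x$ to $zg\cdot x$ for each $g\in G$. Under $\beta$ this edge becomes the morphism $g\cdot x$ of $\mathcal T(F_0)$. The components of the graph are indexed by $G/\langle z\rangle$. They are lines if $z$ has infinite order. If $z$ has order $r$, they are circles, and the circle through $x$ maps to $y^r$. By the calculation of $\pi_0$ and $\pi_1$ in Lemma~\ref{lem:contractible}, the map $|j^*h|\to O$ is an equivalence. Hence so is $\Phi_*$, and therefore so is $\Phi_X$ for every aspherical $X$.

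\emph{General spaces.}
Kan's loop group presents any pointed connected $G$-space as $|B\Pi_\bullet|$, where $\Pi_\bullet$ is a simplicial group with $G$-action. Geometric realization commutes with pullbacks over degreewise connected simplicial spaces~\cite[Lemma~5.5.6.17]{HA}. Both $\Omega X=*\times_X*$ and $\cL^zX=X\times_{X\times X}X$ therefore commute with this realization. So do the source and target of $\Phi$, and the theorem follows.
\end{proof}

\section{Topological \texorpdfstring{$\DG$}{Delta G}-homology of loop spaces: the general case}\label{sec:general}

From now on $\DG$ is arbitrary. We compute the Goodwillie tower of the functor
\[
F\colon\cS_*^{BG}\longrightarrow\Sp^{B\GG},\qquad F(X)=\THG(\SI\Omega^\varphi X),
\]
and use it to decide when the formulas of the previous section persist.

\subsection{The Goodwillie tower}
We use the polynomial approximations $P_nF$ and the layers $D_nF$ of~\cite{Goo03} and~\cite[\S6.1]{HA}. Recall that $P_nF$ is the sequential colimit of the iterates of
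\[
T_nF(X)=\lim_{\emptyset\ne U\subset[n]}F(X*U),
\]
where $X*U$ is the cofiber of the fold map $\bigvee_UX\to X$. These spaces are connected, so $P_nF$ depends only on the restriction of $F$ to connected spaces. For $V\in\Sp^{BG}$ and $n\ge1$, put
\[
E_n(V)=\GG_+\wedge_{hG_{n-1}}V^{\wedge n}.
\]

\begin{thm}\label{thm:tower}
\leavevmode
\begin{enumerate}
\item For connected $Y$ there is a natural equivalence $F(\Sigma^\varphi Y)\simeq\bS\oplus\bigoplus_{n\ge1}E_n(\Sigma^\infty Y)$. Under it, the map to $P_nF(\Sigma^\varphi Y)$ is the projection onto the summands of index at most $n$.
\item We have $P_0F\simeq\bS$ and $D_nF(X)\simeq E_n(\Sigma^{-\varphi}\Sigma^\infty X)$ for $n\ge1$.
\item If $X$ is $c$-connected with $c\ge1$, then the fiber of $F(X)\to P_nF(X)$ is $(n+1)c$-connective. In particular $F(X)\simeq\lim_nP_nF(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Identify $\Sigma^\infty Y$ with the fiber of $\SI Y\to\bS$. The unit $Y\to\Omega^\varphi\Sigma^\varphi Y$ then induces a map of ring spectra with twisted $G$-action
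\[
J(\Sigma^\infty Y)\longrightarrow\SI\Omega^\varphi\Sigma^\varphi Y.
\]
For connected $Y$, the Bott--Samelson theorem says that this map of connective spectra is an isomorphism on homology with coefficients in any field. It is therefore an equivalence, and Proposition~\ref{prop:free} gives the splitting. The functor $E_n\Sigma^\infty$ is $n$-homogeneous. Since $P_n$ commutes with sums of spectrum-valued functors and with precomposition by the colimit-preserving functor $\Sigma^\varphi$, the second assertion follows.

(2) The functor $F$ preserves filtered colimits, and hence so does $D_nF$. Homogeneous functors with this property are classified by symmetric functors that preserve colimits in each variable~\cite[\S6.1.4]{HA}. As the target is stable, they factor uniquely through the stabilization $\Sigma^\infty\colon\cS_*^{BG}\to\Sp^{BG}$. Write $D_nF\simeq E\circ\Sigma^\infty$. By (1), $E\circ\Sigma^\varphi\simeq E_n$. The claim follows because $\Sigma^\varphi$ is invertible on $\Sp^{BG}$.

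(3) The functor $F$ preserves realizations of degreewise connected simplicial objects. So does $P_nF$, because $X\mapsto X*U$ preserves colimits and finite limits of spectra commute with colimits. The comonad resolution gives
\[
|(\Sigma^\varphi\Omega^\varphi)^{\bullet+1}X|\simeq X,
\]
since this is a map of connected spaces and the resolution splits after applying $\Omega^\varphi$. Each term has the form $\Sigma^\varphi Y$ with $Y$ a $(c-1)$-connected space. On such a term the fiber in question is $\bigoplus_{k>n}E_k(\Sigma^\infty Y)$, which is $(n+1)c$-connective. Realization preserves this bound.
\end{proof}

\begin{rem}
Simple connectivity cannot be dropped from (3). If $\DG=\Delta$ and $X=B\Pi$ for a nontrivial acyclic group $\Pi$, then all layers with $n\ge1$ vanish, while $F(X)=\SI\Pi$.
\end{rem}

We will use that the $n$th cross effect of $E_n$ is
\begin{equation}\label{eq:cross}
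(V_1,\dots,V_n)\longmapsto\GG_+\wedge_{hG_{n-1}}\bigoplus_{\theta\in\Sigma_n}V_{\theta(1)}\wedge\dots\wedge V_{\theta(n)}.
\end{equation}

\subsection{Comparison with the faithful quotient}
Let $\GGb$ be the realization of $\DGb$. By Lemma~\ref{lem:extension}, the fiber of $B\GG\to B\GGb$ is $|BN_\bullet|$. This space is simply connected, because $N_0$ is trivial and each $BN_n$ is connected.

\begin{cor}\label{cor:criterion}
For a commutative ring $\Lambda$, the following are equivalent.
\begin{enumerate}
\item Every $N_n$ is $\Lambda$-acyclic.
\item The map $\TG^+(R)\to\mathrm T\overline{\mathbf G}{}^+(R)$ is an isomorphism on $\Lambda$-homology for every $R$.
\item On connected $X$, the functor $H\Lambda\wedge\TG^+(\SI\Omega^\varphi X)$ is naturally equivalent to the corresponding functor for some faithful crossed simplicial group with the same $(G,\varphi)$.
\end{enumerate}
If these hold for $\Lambda=\ZZ$, then $\GG\simeq\GGb$ and $\THG(R)\simeq\mathrm{TH}\overline{\mathbf G}(R)$.
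\end{cor}

\begin{proof}
Lemma~\ref{lem:extension} shows that (1) implies (2), and (2) clearly implies (3). The layers for $\TG^+$ are the $\GG$-orbits of those for $\THG$. Evaluate the cross effect of the $(n+1)$st layer with $\Sigma^\varphi G_+$ in each variable. By~\eqref{eq:cross} the result is $\SI(W_n)_{hG_n}$, which is a nonempty sum of copies of $\SI BN_n$. For a faithful crossed simplicial group, its homology is concentrated in degree zero. Hence (3) implies (1).

If the $N_n$ are acyclic, then $|BN_\bullet|$ is acyclic and simply connected, so $\GG\simeq\GGb$. The underlying spectrum of $\THG(R)$ is the colimit of $u_+\wedge B^\bullet R$, where $u$ is the local system of paths to the base point of $B\GG$. This diagram is now pulled back from $\DGb$, so Lemma~\ref{lem:extension} gives the last assertion.
\end{proof}

\subsection{The mapping space formula}
We interpret $\Map^G(\GG,X)$ as the right Kan extension of $X$ along $BG\to B\GG$.

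\begin{thm}\label{thm:norm}
There is an equivalence $\THG(\SI\Omega^\varphi X)\simeq\SI\Map^G(\GG,X)$ of spectra with $\GG$-action, natural in the pointed connected $G$-space $X$, if and only if $\DGb$ is self-dual and every $N_n$ is acyclic.
\end{thm}

\begin{proof}
Sufficiency follows from Corollary~\ref{cor:criterion}, Lemma~\ref{lem:selfdual}, and Theorem~\ref{thm:faithful}(2).

Suppose that such an equivalence exists. Let $Z=\GG_{hG}$ be the fiber of $BG\to B\GG$, so that $\Map^G(\GG,X)$ is the space of sections of the local system $X$ over $Z$. The map $G\to\pi_0\GG$ is onto, so $Z$ is connected. Let $I$ be the image of $\pi_1Z\to G$.

\emph{Step 1: $Z$ satisfies duality in dimension one.}
Let $A$ be a $G$-module, let $A^\varphi$ be its twist by $\varphi$, and take $X=K(A,k)$ with $k$ large. By naturality we may remove the summand $\bS$ from both sides. By Theorem~\ref{thm:tower}, the left side is then $(k-1)$-connective. For $k\gg j$, its homotopy group in degree $k-1+j$ is that of the first layer, namely $H_j(Z;A^\varphi)$.

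The space of sections is an infinite loop space with homotopy groups $\pi_{k-i}=H^i(Z;A)$. Its suspension spectrum is $(k-1)$-connective, so it is $(k-2)$-connected. The Freudenthal suspension theorem now gives
\begin{equation}\label{eq:duality}
H_j(Z;A^\varphi)\cong H^{1-j}(Z;A)\qquad\text{for all }j\in\ZZ.
\end{equation}
Every $I$-module is a summand of the restriction of a $G$-module. So $H^i(Z;A)=0$ for all $i\ge2$ and all $I$-modules $A$.

\emph{Step 2: $Z$ is a circle.}
For $A=\ZZ[G]$, equation~\eqref{eq:duality} gives $H_j(\GG)=0$ for $j\ge2$ and $H_1(\GG)\cong\ZZ[G]^I$. The latter group is free abelian, and it is nonzero exactly when $I$ is finite. The identity component $\GG^0$ is thus a simple space with free abelian fundamental group. This group has rank at most one, because its second homology is a quotient of $H_2(\GG^0)=0$. Hence $\GG^0$ is contractible if $I$ is infinite and a circle if $I$ is finite. It is the covering space of $Z$ with deck group $I$, so $Z$ is aspherical.

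If $I$ is infinite, then $Z\simeq BI$ and $I$ has cohomological dimension one. It is free by the Stallings--Swan theorem~\cite{Swa69}, and it has rank one since $H_1(Z;\FF_2)\cong\FF_2$ by~\eqref{eq:duality}.

If $I$ is finite, then $\pi_1Z$ is an extension of $I$ by $\ZZ$. An element of prime order $\ell$ would generate, together with $\ZZ$, a subgroup $\ZZ\rtimes C_\ell$. This subgroup retracts onto $C_\ell$, so it has nonzero $H^2$ with $\FF_\ell$ coefficients. By Shapiro's lemma that group is $H^2(Z;\FF_\ell[I/C_\ell])=0$, a contradiction. So $\pi_1Z$ is torsion-free and virtually infinite cyclic, hence infinite cyclic. In both cases $Z\simeq S^1$.

\emph{Step 3: $\DGb$ is circular.}
Restrict to spaces with trivial $G$-action. By Step~2, $F$ is then equivalent to $X\mapsto\SI\cL X$ as a functor to spectra. The latter is the functor attached to the cyclic category. Evaluate the cross effect of the third layer at $(S^1,S^1,S^1)$. By~\eqref{eq:cross}, the result is the Thom spectrum of a virtual bundle of rank zero over $(\GG\times\Sigma_3)_{hG_2}$. Since $\pi_0\GG=\pi_0\GGb$, the dimension of its zeroth mod $2$ homology group is the number of orbits of $G_2/N_2$ on $\pi_0\GGb\times\Sigma_3$. For the cyclic category this number is $2$. If $\DGb$ is linear or symmetric, then $\pi_0\GGb=\Gamma$ and the number is $6$ or $1$, respectively. So $\DGb$ is circular.

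\emph{Step 4: conclusion.}
Let $\overline Z$ be the fiber of $BG\to B\GGb\simeq B\GG_z$, and consider the maps
\[
Z\longrightarrow\overline Z\longrightarrow\GG_z/\Gamma=S^1.
\]
Their fibers are $\Omega|BN_\bullet|$ and $BK$, which are connected. Both maps are therefore surjective on $\pi_1$. As $\pi_1Z\cong\ZZ$, both are bijective on $\pi_1$. It follows that $K=1$, so $\DGb$ is self-dual. Moreover $Z\to\overline Z$ is now an equivalence of circles, so $|BN_\bullet|$ is contractible and $\GG\simeq\GGb$. By Theorem~\ref{thm:faithful}(2), the functor $\SI\Map^G(\GG,X)$ is therefore $\mathrm{TH}\overline{\mathbf G}(\SI\Omega^\varphi X)$. Taking $\GG$-orbits and applying Corollary~\ref{cor:criterion} shows that every $N_n$ is acyclic.
\end{proof}

\section{Topological surface braid homology of loop spaces}\label{sec:surface}

We finish with crossed simplicial groups whose kernels are not acyclic. We first compute a geometric family, and then show that the kernels can have arbitrary homology.

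\subsection{Braid groups of surfaces}
Let $S$ be a connected smooth manifold of dimension $d\ge2$ which is the interior of a compact manifold. Let $\Disk(S)$ be the $\infty$-category of finite disjoint unions of disks embedded in $S$. We use the following facts from~\cite[\S\S5.4.5, 5.5]{HA} and~\cite{AF15}.
\begin{itemize}
\item The forgetful functor $\Disk(S)\to\Env(\EE_{TS})$ is a right fibration. Its fiber over a list of $n$ disks is the homotopy fiber of the inclusion $\Conf_n(S)\to S^n$ of the ordered configuration space.
\item The full subcategory of nonempty objects of $\Disk(S)$ is weakly contractible~\cite[\S5.5.4]{HA}.
\item For an $\EE_{TS}$-space $A$, write $\int_SA$ for its colimit over $\Disk(S)$. If $E$ is a local system of pointed $(d-1)$-connected spaces on $S$, then $\int_S\Omega^{TS}E$ is the space $\Sect_c(S;E)$ of compactly supported sections. This is the nonabelian Poincar\'e duality of Salvatore~\cite{Sal01} and Lurie~\cite[Theorem~5.5.6.6]{HA}.
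\end{itemize}

\begin{const}\label{const:surface}
Let $f\colon BG\to S$ be a map and let $L\subset f^*TS$ be a line bundle. Put $\varphi=w_1(L)$ and $\nu=f^*TS/L$. Taking the product of little intervals in $L$ with $\nu$ gives a map of $\infty$-operads
\[
\alpha\colon\Assoc^\varphi\simeq\EE_L\longrightarrow\EE_{f^*TS}\longrightarrow\EE_{TS}.
\]
Let $\cD_+$ be the pullback of $\Disk(S)$ to $\Env(\Assoc^\varphi)$, and let $\cD$ be its restriction to $\DW$. The fibers of $\cD\to\DW$ are connected, because $\Conf_n(S)$ is connected and its fundamental group surjects onto that of $S^n$. The fiber over $[0]$ is contractible.

Suppose that $S$ is an aspherical surface. Its configuration spaces are aspherical~\cite{FN62}, and hence so are these fibers. By Lemma~\ref{lem:extension}, $\cD$ is then a crossed simplicial group $\DG$. It has $G_0=G$ and
\[
G_n=B_{n+1}(S)\times_{\pi_1S\wr\Sigma_{n+1}}(G\wr\Sigma_{n+1}),
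\]
where $B_{n+1}(S)$ is the surface braid group. Its structure maps delete a strand or double it in the direction of $L$.
\end{const}

Below, $f_!$ denotes left Kan extension of local systems of pointed spaces.

\begin{thm}\label{thm:surface}
For every $d\ge2$, the $\infty$-category $\cD$ is weakly contractible, and for every pointed connected $G$-space $X$ there is a natural equivalence
\[
\colim_{\cD}B^\bullet(\Omega^\varphi X)\simeq\Sect_c(S;f_!\Sigma^\nu X).
\]
In particular, if $S$ is an aspherical surface, then $\GG$ is contractible and
\[
\THG(\SI\Omega^\varphi X)\simeq\SI\Sect_c(S;f_!\Sigma^\nu X).
\]
\end{thm}

\begin{proof}
We apply Quillen's Theorem~A to the functor from $\cD$ to the nonempty objects of $\Disk(S)$. The comma category over $U$ consists of an object $[n]$ of $\DW$ and a morphism $\alpha[n]\to U$ in $\Env(\EE_{TS})$. By shrinking one disk of $U$ and using that $S$ is connected, we find a morphism $U\sqcup\alpha[0]\to U$ whose restriction to $U$ is homotopic to the identity. Adjoining an element by means of this morphism defines an endofunctor of the comma category. It receives natural transformations from the identity and from a constant functor. So each comma category is weakly contractible, and hence so is $\cD$.

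The $\infty$-category $\cD_+$ is obtained from $\cD$ by adjoining an initial object, so $\cD\to\cD_+$ is cofinal. Let $P$ be the presheaf on $\Env(\EE_{TS})$ that classifies $\Disk(S)$. For $M\in\Alg^\varphi(\cS)$, the description of $\alpha_!$ in Section~\ref{sec:twisted} gives
\[
\colim_{\cD}B^\bullet M\simeq\alpha^*P\otimes_{\Env(\Assoc^\varphi)}M\simeq P\otimes_{\Env(\EE_{TS})}\alpha_!M\simeq\int_S\alpha_!M.
\]
Let $E$ be a local system of pointed $(d-1)$-connected spaces on $S$. The definition of $\alpha$ gives $\alpha^*\Omega^{TS}E\simeq\Omega^\varphi\Omega^\nu f^*E$, and therefore
\[
\Map(\Omega^\varphi X,\alpha^*\Omega^{TS}E)\simeq\Map_*^G(X,\Omega^\nu f^*E)\simeq\Map(f_!\Sigma^\nu X,E).
\]
The fibers of $f_!\Sigma^\nu X$ are $(d-1)$-connected. By Lemma~\ref{lem:grouplike}, $\alpha_!\Omega^\varphi X\simeq\Omega^{TS}f_!\Sigma^\nu X$. Nonabelian Poincar\'e duality completes the proof.
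\end{proof}

\begin{exm}
For $S=\RR^2$, the line bundle $L$ amounts to a homomorphism $w\colon G\to\pi_1\RR P^1=\ZZ$, and $\varphi=(-1)^w$. The groups are $G\wr B_{n+1}$, and
\[
\HG(\Omega^\varphi X)\simeq\Omega^2(EG_+\wedge_G\Sigma^\varphi X).
\]
For $G=1$ this is the known formula $\Omega^2\Sigma X$ for braid homology~\cite{Fie,ACGMP}. For $G=\ZZ$ and $w(1)=2$ we obtain the ribbon braid groups; labelled braid and ribbon braid categories also appear in~\cite{Gra}. For the torus, with $f$ the identity and $L$ constant, the groups are $B_{n+1}(T^2)$. If $G$ acts trivially on $X$, the answer is then $\Map(T^2,\Sigma X)$.
\end{exm}

\subsection{Realization}
We need the Kan--Thurston theorem~\cite{KT76} in the following functorial form~\cite[Theorem~A]{Lea13}. For every simplicial complex $C$ there are a space $T_C$ with aspherical components and a homology isomorphism $T_C\to C$, natural for simplicial maps that are injective on each simplex.

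\begin{thm}\label{thm:realization}
Let $\DG$ be a crossed simplicial group and let $P\colon\DG^\op\to\cS$ take values in connected spaces. There is an extension $\DG'\to\DG$ such that, naturally in the ring spectrum $R$ with twisted $G$-action,
\[
\mathrm T\mathbf G'^{+}(R)\simeq\SI P\otimes_{\DG}B^\bullet R.
\]
Here $G_0'$ acts on $R$ through $G$. Conversely, the theory attached to any extension of $\DG$ has this form.
\end{thm}

\begin{proof}
Represent $P$ by a strict presheaf of simplicial sets. Forget the degeneracies and take the second barycentric subdivision. This gives a weakly equivalent presheaf of simplicial complexes, whose structure maps are injective on each simplex. Applying $T$ gives a presheaf $P'$ of connected aspherical spaces with $\SI P'\simeq\SI P$. By Lemma~\ref{lem:extension}(2), $P'$ classifies an extension $\DG'\to\DG$. Since $\lambda$ is natural, the bar construction for $\DG'$ is pulled back from $\DG$. Both assertions now follow from Lemma~\ref{lem:extension}(1).
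\end{proof}

\begin{cor}
For every $d\ge2$ there is a crossed simplicial group with
\[
\TG^+(\SI\Omega X)\simeq\SI\Omega^d\Sigma^{d-1}X
\]
for all pointed connected spaces $X$ with trivial action.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:realization} to the presheaf on the symmetric category that classifies $\cD$ for $S=\RR^d$ and $G=1$, and use Theorem~\ref{thm:surface}.
\end{proof}

\begin{thebibliography}{ACGMP}

\bibitem[ACGMP]{ACGMP} G.~Angelini-Knoll, D.~Chan, T.~Gerhardt, M.~Merling, and M.~P\'eroux, \emph{Topological symmetric and braid homologies}, arXiv:2605.22946.

\bibitem[AKMP]{AKMP} G.~Angelini-Knoll, M.~Merling, and M.~P\'eroux, \emph{Topological $\Delta\mathbf G$-homology of rings with twisted $G$-action}, arXiv:2409.18187.

\bibitem[Aro99]{Aro99} G.~Arone, \emph{A generalization of Snaith-type filtration}, Trans. Amer. Math. Soc. 351 (1999).

\bibitem[Aul10]{Aul10} S.~Ault, \emph{Symmetric homology of algebras}, Algebr. Geom. Topol. 10 (2010).

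\bibitem[AF15]{AF15} D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J. Topol. 8 (2015).

\bibitem[BRW]{BRW} Yu.~Berest, A.~C.~Ramadoss, and J.~Wood, \emph{Representation homology of involutive algebras and hyperoctahedral homology}, arXiv:2610.14278.

\bibitem[BF86]{BF86} D.~Burghelea and Z.~Fiedorowicz, \emph{Cyclic homology and algebraic $K$-theory of spaces II}, Topology 25 (1986).

\bibitem[CC87]{CC87} G.~Carlsson and R.~Cohen, \emph{The cyclic groups and the free loop space}, Comment. Math. Helv. 62 (1987).

\bibitem[Dun89]{Dun89} G.~Dunn, \emph{Dihedral and quaternionic homology and mapping spaces}, $K$-Theory 3 (1989).

\bibitem[DK15]{DK15} T.~Dyckerhoff and M.~Kapranov, \emph{Crossed simplicial groups and structured surfaces}, Contemp. Math. 643 (2015).

\bibitem[Elm93]{Elm93} A.~Elmendorf, \emph{A simple formula for cyclic duality}, Proc. Amer. Math. Soc. 118 (1993).

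\bibitem[FN62]{FN62} E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. 10 (1962).

\bibitem[Fie]{Fie} Z.~Fiedorowicz, \emph{The symmetric bar construction}, preprint.

\bibitem[FL91]{FL91} Z.~Fiedorowicz and J.-L.~Loday, \emph{Crossed simplicial groups and their associated homology}, Trans. Amer. Math. Soc. 326 (1991).

\bibitem[Goo85]{Goo85} T.~Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985).

\bibitem[Goo03]{Goo03} T.~Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003).

\bibitem[Gra22]{Gra22} D.~Graves, \emph{Hyperoctahedral homology for involutive algebras}, Homology Homotopy Appl. 24 (2022).

\bibitem[Gra]{Gra} D.~Graves, \emph{Categorifying equivariant monoids}, arXiv:2211.03076.

\bibitem[KT76]{KT76} D.~Kan and W.~Thurston, \emph{Every connected space has the homology of a $K(\pi,1)$}, Topology 15 (1976).

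\bibitem[Kra87]{Kra87} R.~Krasauskas, \emph{Skew-simplicial groups}, Lithuanian Math. J. 27 (1987).

\bibitem[Lea13]{Lea13} I.~Leary, \emph{A metric Kan--Thurston theorem}, J. Topol. 6 (2013).

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[May72]{May72} J.~P.~May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem[Sal01]{Sal01} P.~Salvatore, \emph{Configuration spaces with summable labels}, Progr. Math. 196, Birkh\"auser, 2001.

\bibitem[SW03]{SW03} P.~Salvatore and N.~Wahl, \emph{Framed discs operads and Batalin--Vilkovisky algebras}, Q. J. Math. 54 (2003).

\bibitem[Sna74]{Sna74} V.~Snaith, \emph{A stable decomposition of $\Omega^nS^nX$}, J. London Math. Soc. (2) 7 (1974).

\bibitem[Ste16]{Ste16} W.~Stern, \emph{Structured topological field theories via crossed simplicial groups}, arXiv:1603.02614.

\bibitem[Swa69]{Swa69} R.~Swan, \emph{Groups of cohomological dimension one}, J. Algebra 12 (1969).

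\end{thebibliography}
\end{document}
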